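\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|_\eps}

\title{The Lipschitz threshold for Morita equivalence of noncommutative tori.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that two antisymmetric $n\times n$ matrices lie in one orbit of $SO(n,n|\Z)$ if and only if their noncommutative tori admit a Morita equivalence under which the generators of one torus become Lipschitz elements over the other. No Diophantine or simplicity hypothesis is made, and one derivative in $L^n$ is already enough. The Lipschitz condition is sharp: for every $n\ge3$ there is a pair of matrices in different orbits for which every weaker modulus of continuity is achieved by an isomorphism of the tori.
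\end{abstract}

Let ${\cal T}_n$, $n\ge2$, be the space of real antisymmetric $n\times n$ matrices, and write $e(s)=e^{2\pi is}$. The noncommutative torus $A_\theta$ attached to $\theta\in{\cal T}_n$ is the universal $C^*$-algebra generated by unitaries $U_m$, $m\in\Z^n$, with
$$U_mU_l=e(m\cdot\theta l/2)U_{m+l}.$$
We put $U_j=U_{e_j}$, where $e_1,\dots,e_n$ is the standard basis. The group $\R^n$ acts by $\alpha_t(U_m)=e(t\cdot m)U_m$, with generators $\delta_jU_m=2\pi im_jU_m$. The smooth vectors form the smooth torus $A_\theta^\infty$. The canonical trace $\tau$ vanishes on $U_m$ for $m\ne0$. We extend $\alpha$ and $\tau$ to matrices, without normalizing the trace, and set $\|a\|_n=\tau(|a|^n)^{1/n}$. All homomorphisms preserve the involution. By a Morita equivalence we mean an isomorphism $\varphi:A_{\theta'}\to pM_r(A_\theta)p$, where $p$ is a full projection.

The group $SO(n,n|\Z)$ consists of the integer matrices of determinant $1$ preserving the form $x_1x_{n+1}+\dots+x_nx_{2n}$. An element with $n\times n$ blocks $A,B,C,D$ sends $\theta$ to
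$$g\theta=(A\theta+B)(C\theta+D)^{-1},$$
provided that the inverse exists. Rieffel and Schwarz \cite{RS} proved, for generic $\theta$, that the tori for $\theta$ and $g\theta$ are Morita equivalent, also in the smooth version. Li \cite[theorem 1.1]{L} proved this whenever $g\theta$ is defined.

The converse depends on regularity. For $C^*$-algebras it holds when $n=2$ and fails when $n=3$ (see \cite{RS}); the complete invariants there are the ordered $K_0$-group and the center \cite{P,EL2}. Schwarz \cite{S} proved the converse for equivalences carrying a suitable connection of constant curvature. Elliott and Li \cite{EL1} proved it for smooth tori under a Diophantine condition on $\theta$. (Their equivalences need not respect the involution.) We determine which modulus of continuity is needed for the converse to hold for all $\theta$.
\medskip

{\bf Theorem 1.} For arbitrary $\theta,\theta'\in{\cal T}_n$ the following are equivalent.

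(a) $\theta'=g\theta$ for some $g\in SO(n,n|\Z)$.

(b) There is a Morita equivalence $\varphi:A_{\theta'}\to pM_r(A_\theta)p$ such that the $n$ elements $V_j=\varphi(U_j)$ satisfy $\|\alpha_t(V_j)-V_j\|=O(|t|)$ as $t\to0$.

(c) There is such a Morita equivalence with $\|\alpha_t(V_j)-V_j\|_n=O(|t|)$.
\medskip

Nothing is assumed about $\varphi^{-1}$. A $*$-isomorphism between dense spectrally invariant subalgebras extends to the $C^*$-algebras, so the theorem gives the converse for the Lipschitz, $C^k$ and smooth versions of the tori at once.
\medskip

{\bf Theorem 2.} For every $n\ge3$ there is a $\theta\in{\cal T}_n$, not in the orbit of $-\theta$, with the following property. For every nondecreasing $\omega:(0,1]\to(0,\infty)$ such that $\omega(s)/s\to\infty$ as $s\to0$, there is an isomorphism $\varphi:A_{-\theta}\to A_\theta$ with
$$\|\alpha_t(V_j)-V_j\|=O(\omega(|t|)),\qquad V_j=\varphi(U_j).$$
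For $n=3$ one can take $(\theta_{23},\theta_{31},\theta_{12})=(\xi,\xi^2,\xi^3)$, where $\xi$ is the root in $(0,1)$ of $x^4-x^3-14x^2+4x+1$.
\medskip

If $\omega(s)/s$ does not tend to infinity, then by subadditivity a bound $O(\omega(|t|))$ implies the Lipschitz bound. So the two theorems together decide the question for every modulus of continuity. We do not know whether the exponent $n$ in (c) can be lowered, and we assert no regularity for the inverse of the isomorphism in Theorem 2.

In Theorem 1, (a) implies (b) by Li's theorem, and (b) clearly implies (c). To get from (c) to (a) we use the Chern character and the Clifford action on the Grassmann algebra, as is done in \cite{S}, \cite{EL1} and the appendix of \cite{RS}. A connection of constant curvature is not available to us. An averaging argument will take its place.

Let $\Lambda$ be the Grassmann algebra on $e_1,\dots,e_n$. For $t\in\R^n$ let $\iota_t$ be contraction with $t$, and for a matrix $X$ let $\Lambda X$ be the induced map of $\Lambda$. Put $\delta a=\sum_j\delta_j(a)e_j$. The Chern character \cite{C} of a smooth projection $P$ is
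\begin{equation}\label{ch}
\ch P=\tau\bigl(P\exp(P\,\delta P\wedge\delta P/2\pi i)\bigr)\in\Lambda .
\end{equation}
It can equally be computed from the curvature of any connection, and it is defined on $K_1$ by suspension. Elliott \cite{E1} showed that $\ch$ is an isomorphism of $K_0(A_\theta)\oplus K_1(A_\theta)$ onto the lattice
$${\cal K}_\theta=\exp(\iota_\theta)\Lambda\Z^n,\qquad \iota_\theta=\sum_{j<k}\theta_{jk}\iota_{e_k}\iota_{e_j}.$$
(The odd case follows from the even case for $A_\theta\otimes C(\T)$. Depending on conventions, $\iota_\theta$ may carry a universal sign. This affects nothing below, since $\theta\mapsto-\theta$ takes orbits to orbits.) Thus a Morita equivalence $\varphi$ defines an invertible parity-preserving linear map $T$ of $\Lambda$ by $T\circ\ch=\ch\circ\varphi_*$, and $T{\cal K}_{\theta'}={\cal K}_\theta$.
\medskip

{\bf Proposition 1.} Let $\varphi$ be as in (c). Put $c=\tau(p)$, and define a real matrix $X$ by $Xe_j=\tau(V_j^*\delta V_j)/2\pi ic$. Then
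\begin{equation}\label{tri}
T=c\,\Lambda X+\hbox{(terms which raise the degree)}.
\end{equation}

Proof. The matrices $a$ over $A_\theta$ with $\|\alpha_t(a)-a\|_n=O(|t|)$ form a $*$-algebra. It contains $p$ and all the $V_m=\varphi(U_m)$. Since $L^n(\tau)$ is reflexive, its elements have derivatives $\delta_ja\in L^n(\tau)$, and the Leibniz rule holds.

For a smooth projection $P$ over $C(\T^n)\otimes A_\theta$ we can use (\ref{ch}) with $d=d_x+\delta$ in place of $\delta$, where $x\in\T^n=\R^n/\Z^n$. This gives a closed form on $\T^n$, whose class is $\ch P\in H^*(\T^n)\otimes\Lambda$. The K\"unneth decomposition is natural and $\ch$ is multiplicative for products with $K^*(\T^n)$. Hence for a projection $P_0$ over $C(\T^n)\otimes A_{\theta'}$,
\begin{equation}\label{nat}
\ch\bigl((1\otimes\varphi)P_0\bigr)=(1\otimes T)\ch P_0 .
\end{equation}
The same form still represents $\ch P$ if $P$ is a finite sum of smooth functions of $x$ times elements of the $*$-algebra above. Indeed, mollify $P$ by means of $\alpha$ and apply the holomorphic functional calculus. We get smooth projections which converge to $P$ in norm along with their $x$-derivatives, while their $\delta$-derivatives converge in $L^n$, uniformly in $x$. No term of (\ref{ch}) has more than $n$ factors $\delta P$, so the forms converge uniformly by H\"older's inequality.

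We apply this to the twisted Mishchenko line bundle. Choose finitely many real $f_a\in C_c^\infty(\R^n)$, with supports of diameter less than $1$, such that $h=\sum f_a^2$ satisfies $\sum_mh(x+m)=1$. Put $G_m(x)=e(x\cdot\theta'm/2)V_m$, and let $J$ be the column with entries
$$J_a(x)=\sum_mf_a(x+m)G_m(x).$$
Then $J^*J=p$. Since $G_m(x+l)G_l(x)=G_{m+l}(x)$, we have $J(x+l)G_l(x)=J(x)$. So $P=JJ^*$ is a periodic projection. Its class does not depend on the $f_a$, because a second choice $\tilde J$ gives the periodic partial isometry $\tilde JJ^*$. Also $P=(1\otimes\varphi)P_0$, where $P_0$ is made in the same way from the identity map of $A_{\theta'}$.

Set $\zeta_m=V_m^*(\delta V_m)p$ and $\eta_m=G_m^*(dG_m)p=\pi i(\theta'm\cdot dx)p+\zeta_m$. The Leibniz rule gives
\begin{equation}\label{coc}
\zeta_{m+l}=V_l^*\zeta_mV_l+\zeta_l .
\end{equation}
Using $p(\delta p)p=0$ we find that $J^*(dP\wedge dP)J=p\,dJ^*\wedge(1-P)\,dJ\,p$ equals
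$$\sum_mdh(x+m)\wedge\eta_m+\sum_mh(x+m)\,p\,dG_m^*\wedge dG_m\,p+\Bigl(\sum_mh(x+m)\eta_m\Bigr)^2 .$$
The $dx$-part of $\eta_m$ is scalar, so it cancels from each of the last two terms. The curvature therefore has the form $\kappa p+\Omega'+\Omega''$, where $\Omega''$ contains no $dx$, and
$$\kappa=\pi i\sum_j\lambda_j\wedge(\theta'e_j\cdot dx),\qquad \Omega'=\sum_mdh(x+m)\wedge\zeta_m .$$
Here $\lambda_j=\sum_mm_j\,dh(x+m)$. This is a closed form on $\T^n$ in the class of $-dx_j$, since $\sum_m(x_j+m_j)h(x+m)$ is periodic. For $P_0$ we get the same $\kappa$, with $\Omega'=2\pi i\sum\lambda_j\wedge e_j$ and $\Omega''=0$. Cancelling $\exp(\kappa/2\pi i)$ from (\ref{nat}), we obtain in cohomology
\begin{equation}\label{main}
(1\otimes T)\exp\Bigl(-\sum_jdx_j\wedge e_j\Bigr)=\tau\bigl(p\exp((\Omega'+\Omega'')/2\pi i)\bigr).
\end{equation}
A term on the right with $k$ factors $dx$ has degree at least $k$ in $\Lambda$. So $T$ does not lower the degree, and its diagonal block on $\Lambda^k$ is determined by the class of $\tau((\Omega'/2\pi i)^k)$.

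Now replace $h$ by the average of its translates $h(\cdot-l)$ over $l\in\{1,\dots,N\}^n$. By (\ref{coc}) and $\sum_mdh(x+m)=0$, this replaces $\Omega'$ by
$$\sum_mdh(x+m)\wedge N^{-n}\sum_lV_l^*\zeta_mV_l .$$
By the mean ergodic theorem the inner averages converge in $L^n$ as $N\to\infty$. The limits commute with all the $V_l$, and so they are central, because $\varphi$ is onto.

To identify them, let $E$ be the center-valued trace. It takes the matrix trace and keeps the Fourier coefficients at those $m$ for which $\theta m\in\Z^n$. It commutes with $\alpha$, and $E(p)=c$ because $\delta p=[[\delta p,p],p]$. The limit of the averages of $\zeta_m$ is thus $c^{-1}E(\zeta_m)p$, which by (\ref{coc}) is additive in $m$. Hence $\Omega'/2\pi i$ tends to $\sum_j\lambda_j\wedge z_jp$, where $z_j=E(\zeta_{e_j})/2\pi ic$. Comparing with (\ref{main}), and using H\"older's inequality again, we see that the degree $k$ part of $T(e_{j_1}\wedge\dots\wedge e_{j_k})$ is
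$$c\,\tau(z_{j_1}\wedge\dots\wedge z_{j_k}).$$

For the unitary $u=V_j+1-p$ we have $E(\zeta_{e_j})=E(u^*\delta u)$. In the sense of distributions,
$$\delta E(u^*\delta u)=E(\delta u^*\wedge\delta u)=-E(u^*\delta u\wedge u^*\delta u)=0.$$
This says that for $m\ne0$ the $m^{\rm th}$ Fourier coefficient of $z_j$ is a multiple of the vector $m$. Approximate the $z_j$ in $L^n$ by their Fej\'er means and expand the trace above. Only frequencies with sum zero contribute. If they are not all zero, then the non-zero ones are linearly dependent and the wedge product vanishes. What remains is the product of the constant terms, $Xe_{j_1}\wedge\dots\wedge Xe_{j_k}$, as required.
\medskip

The rest of the proof of Theorem 1 is algebraic.
\medskip

{\bf Proposition 2.} If a parity-preserving map $T$ of the form (\ref{tri}) carries ${\cal K}_{\theta'}$ onto ${\cal K}_\theta$, then $\theta$ and $\theta'$ are in the same orbit.
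\medskip

Proof. For $\gamma=(t,m)\in\R^{2n}$ let $\hat\gamma$ be the operator $\iota_t+m\wedge{}$ on $\Lambda$. Then $[\hat\gamma,\hat\gamma']_+=\langle\gamma,\gamma'\rangle=t\cdot m'+t'\cdot m$. Put
$$\Gamma=\{(l-\theta m,m):l,m\in\Z^n\},\qquad F=\{(0,m):m\in\R^n\},$$
and define $\Gamma'$ from $\theta'$ likewise. These lattices are even and unimodular. Since $[\iota_\theta,m\wedge{}]=-\iota_{\theta m}$, the operator $\hat\gamma$ preserves ${\cal K}_\theta$ for $\gamma\in\Gamma$.

It suffices to find an isometry of $\Gamma$ onto $\Gamma'$ which preserves $F$. Such a map has determinant $1$, since $F$ is maximal isotropic. In the coordinates $(l,m)$ it is therefore an element $g\in SO(n,n|\Z)$ carrying $\{(\theta m,m)\}$ to $\{(\theta'm,m)\}$, which means that $g\theta=\theta'$.

Let $W$ be the smallest subspace which contains $F$ and is rational with respect to $\Gamma$. Then $W^\perp$ is the largest rational subspace of $F$. Define $W'$ likewise. We will use the following remark twice. {\it A polynomial in $\gamma$ which is rational with respect to $\Gamma$, depends only on $t$, and vanishes at $0$, must vanish on $W$.} Indeed, the directions in which its derivative is identically zero form a rational subspace containing $F$.

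Since $T$ is invertible, so is $X$. Conjugation by $\Lambda X$ acts on the operators $\hat\gamma$ through the isometry $\tilde X(t,m)=((X^t)^{-1}t,Xm)$. Write $T=(1+R_2+R_4+\cdots)c\Lambda X$, where $R_k$ has degree $k$. Then $T\hat\gamma'T^{-1}$ is the sum of the operator belonging to $\tilde X\gamma'$, a term of degree $1$ depending only on $t'$, and terms of degree at least $3$. Consequently
$$Y(\gamma',\gamma):=[T\hat\gamma'T^{-1},\hat\gamma]_+=\langle\tilde X\gamma',\gamma\rangle+Y_0(t',t)+\hbox{(terms of degree $\ge2$)},$$
where $Y_0$ is bilinear and has degree $0$. Define a linear map $G$ of $\R^{2n}$ by
$$\langle\gamma',G\gamma\rangle=2^{-n}\tr Y(\gamma',\gamma).$$
Then $G\gamma=\tilde X^{-1}\gamma+(0,Bt)$ for some matrix $B$. So $G$ is invertible and preserves $F$. For $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$ the operator $Y(\gamma',\gamma)$ preserves ${\cal K}_\theta$ and so has integer trace. Thus $G$ is rational with respect to the two lattices, and it carries $W$ to $W'$ and $W^\perp$ to $W'^\perp$.

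Our remark applies to $\langle G\gamma,G\gamma\rangle-\langle\gamma,\gamma\rangle$, and shows that $G$ is isometric on $W$. For fixed $\gamma'\in\Gamma'$ it also applies to
$$\tr\bigl((Y(\gamma',\gamma)-\langle\gamma',G\gamma\rangle)^k\bigr),\qquad k\ge1,$$
since only $Y_0$ contributes to these traces. So for $\gamma\in W\cap\Gamma$ the rational number $\langle\gamma',G\gamma\rangle$ is the only eigenvalue of the lattice endomorphism $Y(\gamma',\gamma)$, and hence is an integer. Therefore $G(W\cap\Gamma)\subseteq\Gamma'$.

Finally we split the lattices, much as in \cite{EL2}. Let $a_1,\dots,a_k$ be a basis of the primitive isotropic sublattice $W^\perp\cap\Gamma$. There are $b_j\in\Gamma$ with $\langle a_i,b_j\rangle=\delta_{ij}$. As $\Gamma$ is even, we can add combinations of the $a_i$ to make $\langle b_i,b_j\rangle=0$. The orthogonal complement $M$ of these $2k$ vectors in $\Gamma$ is unimodular, and
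$$M\cong(W\cap\Gamma)/(W^\perp\cap\Gamma),\qquad F=W^\perp\oplus(F\cap M_\R).$$
Do the same for $\Gamma'$. Then $G$ induces an isometric embedding $M\to M'$ which takes $F\cap M_\R$ to $F\cap M'_\R$. It is onto, because both lattices are unimodular of the same rank. Extending it by $a_i\mapsto a_i'$, $b_i\mapsto b_i'$ gives the desired isometry. This proves the proposition, and with it Theorem 1.
\medskip

We turn to Theorem 2. Surjectivity of $\varphi$ was essential in Proposition 1, since for a direct sum of homomorphisms the diagonal part of $T$ can be a sum $\sum c_\nu\Lambda X_\nu$. We will make such sums invertible, and then perturb them to isomorphisms at an arbitrarily small cost in regularity. Direct sums were used to produce smooth endomorphisms of two-dimensional tori with quadratic parameter by Kodaka \cite{K}, and by Mathai and Rosenberg \cite{MR}.

The tori in this construction are simple and have a unique tracial state. We call a homomorphism $\psi:A^\infty_{\theta'}\to M_r(A^\infty_\theta)$ {\it affine of type} $(c,X)$ if $p=\psi(1)$ has trace $c$ and the module $p(A_\theta^\infty)^r$ has a Hermitian connection $\nabla$ with
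$$[\nabla_j,\psi(U_m)]=2\pi i(Xm)_j\psi(U_m).$$
Suppose that $\chi$ is affine of type $(c',X')$, with $q=\chi(1)$ and connection $q\delta_k+h_k$. Then $\psi\chi$ is affine of type $(cc',XX')$, with connection $\psi(q)\nabla_j+\sum_kX_{jk}\psi(h_k)$. By a {\it sum} of affine homomorphisms we mean a finite sum with mutually orthogonal ranges.

Put $L(a)=\max_j\|\delta_ja\|$. For $0<\eps\le1$ we use the submultiplicative norm
$$\nn{a}=\|a\|+\eps L(a).$$

{\bf Proposition 3.} Suppose that for some $d_0\in(0,1]$
\begin{equation}\label{bad}
|m|\,{\rm dist}(\theta m,\Z^n)\ge d_0\qquad\hbox{for all }m\in\Z^n\setminus\{0\}.
\end{equation}
Let $\rho$ be a unital endomorphism of $A_\theta$ which is a sum of affine homomorphisms of types $(c_\nu,X_\nu)$, where $\sum c_\nu\Lambda X_\nu=1$. Then every sequence $\eps\to0$ has a subsequence along which there are smooth unitaries $w_\eps$ with
$$\nn{w_\eps}=O(1),\qquad \nn{w_\eps^*\rho(a)w_\eps-a}=O(\eps)\quad\hbox{for each }a\in A_\theta^\infty.$$

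Proof. We will rescale, pass to a limit which is a projective module over a torus of dimension $2n$, and show that this module is free.

Let $p_\nu$ be the units of the summands, and put ${\bf X}=\sum X_\nu p_\nu$. The sum of their connections is a connection $\nabla_j=\delta_j+h_j$ on the right module $A_\theta^\infty$. The group $\Z^n$ acts on this module by the isometries $Z_mv=\rho(U_m)vU_m^*$. Left multiplication by $p_\nu$ commutes with $\nabla_j$ and $Z_m$, and
\begin{equation}\label{comm}
[\nabla_j,Z_m]=2\pi i({\bf X}m-m)_jZ_m .
\end{equation}
For $1\le j\le n$ put
$$D_j=\eps\nabla_j,\quad D_{n+j}=(Z_{e_j}-1)/\eps,\qquad \partial_j=\eps\delta_j,\quad\partial_{n+j}=(\Ad U_j-1)/\eps .$$
Let ${\cal B}$ be the set of sequences $(b_\eps)$ in $A_\theta^\infty$ which stay bounded in norm after any fixed word in the $\partial_a$, possibly empty, is applied. Define ${\cal E}$ in the same way with the $D_a$. For $a\le n$ we have
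$$D_a(vb)=(D_av)b+v\,\partial_ab,\qquad\partial_a(v^*v')=(D_av)^*v'+v^*D_av'.$$
For $a>n$ these rules hold with the extra terms $\eps(D_av)\partial_ab$ and $\eps(D_av)^*D_av'$, and there are similar rules for $\partial_a(bb')$. So ${\cal B}$ is a $*$-algebra, and ${\cal E}$ is a right ${\cal B}$-module with inner product $v^*v'\in{\cal B}$. The rules also show that if a matrix over ${\cal B}$ has uniformly bounded inverses, then these form a matrix over ${\cal B}$. Hence we may use the holomorphic functional calculus on self-adjoint matrices, with a fixed contour. Fix a free ultrafilter, and let $\bar{\cal B}$ and $\bar{\cal E}$ be the quotients by the sequences whose norms tend to $0$ along it.

We first identify $\bar{\cal B}$. The lattices
$$\Gamma_\eps=\{(\eps m,(\theta m+l)/\eps):m,l\in\Z^n\}$$
have covolume $1$, and by (\ref{bad}) they are uniformly discrete. By Mahler's compactness theorem $\Gamma_\eps=H_\eps\Z^{2n}$, with $H_\eps$ in a compact subset of $GL(2n,\R)$. Let $H=\lim H_\eps$, and let $m_\eps(x)$ be the vector $m$ belonging to the point $H_\eps x$.

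Let $z(m)$ be a shortest point of $\Gamma_\eps$ belonging to $m$. The eigenvalue of $\partial_a$ on $U_m$ is comparable in modulus to the $a^{\rm th}$ coordinate of $z(m)$. It follows that ${\cal B}$ consists exactly of the sequences
$$b_\eps=\sum_{x\in\Z^{2n}}\beta_\eps(x)U_{m_\eps(x)}$$
with $(\beta_\eps)$ bounded in the Schwartz space. The limit $\beta=\lim\beta_\eps$ exists in that space. Distinct points of $\Gamma_\eps$ with the same $m$ are at least $1/\eps$ apart, so $\beta(x)=\lim\tau(U^*_{m_\eps(x)}b_\eps)$. Thus $\beta=0$ exactly when $\lim\|b_\eps\|=0$. We conclude that $\bar{\cal B}$ is a smooth noncommutative torus, with generators $\bar U_x=(U_{m_\eps(x)})$ and canonical trace $\lim\tau$. The $\partial_a$ descend to a basis of its canonical derivations: $\partial_a\bar U_x=2\pi i(Hx)_a\bar U_x$.

The commutation factor of $\bar U_x$ and $\bar U_y$ is $e((Hx)'\cdot(Hy)'')$, where the primes denote the first and the last $n$ coordinates. These factors are not all roots of unity. For otherwise the bilinear form in the exponent would be rational, and its kernel $\{x:(Hx)'=0\}$ would contain an integer point $x\neq0$. But (\ref{bad}) gives $|(Hx)'|\,|(Hx)''|\ge d_0$ for every such $x$.

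Next we construct a finite frame for ${\cal E}$. Choose real Schwartz functions $f,g$ on $\R^n$ of $L^2$-norm $1$, with $f$ supported in the unit ball and the Fourier transform of $g$ supported in the ball of radius $d_0/8$. Consider rows, indexed by $l\in\Z^n$, with entries
\begin{equation}\label{row}
R_l=\eps^ng_1(\eps l)\sum_mf_1(\eps m)Z_m(yU_l).
\end{equation}
Here $y\in A_\theta^\infty$, $g_1$ is $g$ times a polynomial, and $f_1$ is smooth and supported in the ball of radius $3/2$. We have $Z_m(yU_l)=e(m\cdot\theta l)Z_m(y)U_l$. So in $RR^*=\sum_lR_lR_l^*$ the term belonging to a pair $m,m'$ has the factor
$$\sum_l\eps^n|g_1(\eps l)|^2e((m-m')\cdot\theta l).$$
By Poisson summation this is $\int|g_1|^2$ if $m=m'$, and it is zero whenever $\theta(m-m')$ is farther than $d_0\eps/4$ from $\Z^n$. Since $|m-m'|\le3/\eps$, (\ref{bad}) shows that only the terms $m=m'$ survive:
\begin{equation}\label{RR}
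RR^*=\Bigl(\int|g_1|^2\Bigr)\sum_m\eps^n|f_1(\eps m)|^2Z_m(y)Z_m(y)^* .
\end{equation}
The operator $D_{n+j}$ replaces $f_1$ in (\ref{row}) by a difference quotient with step $\eps$. By (\ref{comm}), $D_j$ replaces $y$ by $\eps\nabla_jy+2\pi i(\eps l+({\bf X}-1)\eps m)_jy$, and so produces a finite sum of rows of the same kind.

Now take $f_1=f$, $g_1=g$, $y=1$. By (\ref{RR}), any fixed word in the $D_a$ applied to $R$ gives a row which is bounded as $\eps\to0$. Moreover $RR^*$ is a scalar tending to $1$. Discarding finitely many $\eps$ and rescaling, we may assume that $RR^*=1$.

Then $q=R^*R$ is a projection in the tensor product of $A_\theta$ with the compact operators on $\ell^2(\Z^n)$, and all words in the $\partial_a$ are bounded on it. So its operator-valued Fourier coefficients satisfy $\|q_m\|\le C(1+|z(m)|)^{-2n-1}$, uniformly in $\eps$. The coefficient $q_0$ is positive and has trace $\tau(RR^*)=1$. Let $\Pi$ be its spectral projection for $[1/N,\infty)$; it has rank at most $N$. The Fourier coefficients of a positive element are bounded in norm by the zeroth one. Applying this to $(1-\Pi)q(1-\Pi)$ we get
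$$\|R(1-\Pi)\|^2\le\sum_{z\in\Gamma_\eps}\min\bigl(1/N,\,C(1+|z|)^{-2n-1}\bigr).$$
We can fix $N$, independent of $\eps$, so that this is at most $1/2$. In an orthonormal basis for the range of $\Pi$, and padded with zeros, $R\Pi$ becomes a row $S$ of $N$ elements of ${\cal E}$ with $1/2\le SS^*\le1$. The spectrum of $S^*S$ lies in $\{0\}\cup[1/2,1]$. Multiplying $S$ on the right by a suitable holomorphic function of $S^*S$, we arrange that $SS^*=1$.

Every $v\in{\cal E}$ now equals $S(S^*v)$. So $\bar{\cal E}$ is a finite projective $\bar{\cal B}$-module, and its summand $p_\nu\bar{\cal E}$ has trace $\lim\tau(S^*p_\nu S)=c_\nu$. The same identity shows that the $D_a$ descend to $\bar{\cal E}$. There they form a connection, since the extra terms in the Leibniz rules disappear. We have $[D_j,D_k]=O(\eps^2)$ and $[D_{n+j},D_{n+k}]=0$. Since $Z_{e_k}=1$ on $\bar{\cal E}$, (\ref{comm}) gives $[D_j,D_{n+k}]=2\pi i({\bf X}-1)_{jk}$ there. Hence, in the basis dual to the $\partial_a$,
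$$\ch\bar{\cal E}=\sum_\nu c_\nu\exp\Bigl(\sum_{j,k}(X_\nu-1)_{jk}\,e_j\wedge e_{n+k}\Bigr).$$
The coefficients of each exponential are, up to sign, the minors of $X_\nu-1$. These are fixed linear functions of $\Lambda X_\nu$. Since $\sum c_\nu\Lambda X_\nu=\Lambda1$, we obtain $\ch\bar{\cal E}=1$.

By Elliott's theorem $\bar{\cal E}$ has the $K_0$-class of $\bar{\cal B}$. Rieffel's cancellation theorem \cite[theorem 7.1]{R} states that over a noncommutative torus whose matrix is not rational, projective modules with the same class are isomorphic. By spectral invariance this holds also for the smooth algebra. So there is $v\in{\cal E}$ with $\lim\|v_\eps^*v_\eps-1\|=0$. Pass to the subsequence on which this norm is less than $1/2$, and put $w=v(v^*v)^{-1/2}\in{\cal E}$. Each $w_\eps$ is an isometry, and so is unitary, because $\tau$ is faithful.

The bounds on $D_kw$, $D_{n+j}w$ and $D_kD_{n+j}w$ give $\nn{w}=O(1)$ and
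$$\nn{w^*\rho(U_j)w-U_j}=\eps\,\nn{w^*(D_{n+j}w)U_j}=O(\eps).$$
By telescoping and the Leibniz rule, $\|w^*\rho(U_m)w-U_m\|\le C|m|\eps$ and $L(w^*\rho(U_m)w)\le C|m|$. Summing the Fourier series of $a$ completes the proof.
\medskip

The next step is an approximate intertwining in the sense of Elliott \cite{E2}, carried out with estimates.
\medskip

{\bf Proposition 4.} Let $\theta$ and $\theta'$ satisfy (\ref{bad}). Let $\psi:A_{\theta'}\to A_\theta$ and $\chi:A_\theta\to A_{\theta'}$ be unital sums of affine homomorphisms whose operators $\sum c_\nu\Lambda X_\nu$ are inverse to each other. Then for every $\omega$ as in Theorem 2 there is an isomorphism $\varphi:A_{\theta'}\to A_\theta$ with $\|\alpha_t(\varphi(U_j))-\varphi(U_j)\|=O(\omega(|t|))$.
\medskip

Proof. Apply Proposition 3 to $\psi\chi$ and then to $\chi\psi$. We get unitaries $w_\eps$ and $w'_\eps$ along a common sequence. Put
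$$\rho_\eps=\Ad(w_\eps^*)\psi\chi,\quad\rho'_\eps=\Ad(w_\eps'^*)\chi\psi,\quad u_\eps=w_\eps^*\psi(w'_\eps),\quad\psi_\eps=\Ad(u_\eps)\psi .$$
The range of $\psi_\eps$ contains that of $\rho_\eps$, so its distance from any given element of $A_\theta$ tends to $0$. Since $\psi$ is a sum of affine maps, $L(\psi(a))\le C(L(a)+\|a\|)$. Hence $\psi_\eps$ is bounded for the norms $\nn{\cdot}$, uniformly in $\eps$. Also $\psi_\eps\rho'_\eps=\rho_\eps\psi$, so that
$$\psi_\eps(U_j)-\psi(U_j)=\psi_\eps\bigl(U_j-\rho'_\eps(U_j)\bigr)+\bigl(\rho_\eps(\psi(U_j))-\psi(U_j)\bigr).$$
Therefore $\nn{\psi_\eps(U_j)-\psi(U_j)}\le C\eps$.

Set $y_0=1$, $y_{k+1}=y_ku_{\eps_k}$ and $\varphi_k=\Ad(y_k)\psi$, with $\eps_k$ to be chosen. The increment
$$d_k=\varphi_{k+1}(U_j)-\varphi_k(U_j)=y_k\bigl(\psi_{\eps_k}(U_j)-\psi(U_j)\bigr)y_k^*$$
has $\|d_k\|\le C\eps_k$ and $L(d_k)\le C+2C\eps_kL(y_k)$. If $\eps_kL(y_k)\le1$, it follows that
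$$\|\alpha_t(d_k)-d_k\|\le C'\min(\eps_k,|t|),$$
with $C'$ independent of $k$. Let $a_1,a_2,\dots$ be dense in $A_\theta$. We choose $\eps_k\le2^{-k}$ inductively, so small that $\eps_kL(y_k)\le1$ and

(i) $\min(\eps_k,s)\le2^{-k}\omega(s)$ for $0<s\le1$;

(ii) there are elements $b_{ki}$, $i\le k$, with $\|\varphi_{k+1}(b_{ki})-a_i\|<2^{-k}$;

(iii) $\|\varphi_{k+1}(b_{li})-\varphi_k(b_{li})\|<2^{-k}$ for $i\le l<k$.

\noindent
Condition (i) can be met because $\omega$ is nondecreasing and $\omega(s)/s\to\infty$. The $\varphi_k$ converge pointwise to a unital homomorphism $\varphi$, which has the required modulus by (i). It is onto by (ii) and (iii). It is injective because (\ref{bad}) makes $A_{\theta'}$ simple.
\medskip

It remains to exhibit $\psi$ and $\chi$. Let $\xi$ and $\theta\in{\cal T}_3$ be as in Theorem 2, let $O=\Z[\xi]\subset\R$, and let ${\rm N}$ denote the norm. Call $c\in O$ {\it admissible} if $c>0$, ${\rm N}(c)<0$, and there is a chain of subgroups from $O$ down to $cO$ whose successive quotients are all isomorphic to $(\Z/3)^2$. If the chain has $k$ steps, then ${\rm N}(c)=-9^k$ and $3^k/c\in O$. Let ${\cal S}\subset O\times O$ be the additive semigroup generated by all the resulting pairs $(c,\pm3^k/c)$. The following facts are proved in the Appendix.
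\medskip

{\bf Lemma.} The ring $O$ is an order in a totally real quartic field, and it has no element of norm $-1$. The matrix $\theta$ satisfies (\ref{bad}). The pair $(1,1)$ belongs to ${\cal S}$.
\medskip

For rationally independent real numbers $y=(y_0,y_1,y_2,y_3)$ let $A[y]$ be the torus with $(\theta_{23},\theta_{31},\theta_{12})=(y_1,y_2,y_3)/y_0$. There is an affine homomorphism $A[y']\to M_r(A[y])$ with $c=|y'_0/y_0|$ in each of the following three cases.

First, $y'$ may be obtained by adding $\pm y_k$ to $y_j$, where $j\ge1$ and $k\ne j$. This only changes the matrix by integers or changes the basis of $\Z^3$, and so gives an isomorphism.

Second, we may take $y'=(y_3,y_2,-y_1,-y_0)$. This is the transformation $\sigma_2$ of \cite{RS}. The Heisenberg module which implements it has trace $|\theta_{12}|$ \cite{R}, and it carries a connection of the required kind \cite[proposition 2.2]{L}.

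Third, we may take $y'=(y_0,y_1,3y_2,3y_3)$, with the homomorphism sending $(U_1,U_2,U_3)$ to $(U_1^3,U_2,U_3)$.

In each case the induced map $T$ satisfies (\ref{tri}), with $(c,X)$ the type of the homomorphism. In the first two cases this is Proposition 1, since $\tau(V_j^*[\nabla,V_j])=\tau(V_j^*\delta V_j)$. In the third it is immediate from (\ref{ch}). So it holds for all composites.

The first two moves generate $SL(4,\Z)$. By the theorem on elementary divisors, the three moves thus lead from $y$ to any equally oriented basis of any subgroup with quotient $(\Z/3)^2$. Now $A_{\pm\theta}=A[y^\pm]$ for the bases $y^\pm=(1,\pm\xi,\pm\xi^2,\pm\xi^3)$ of $O$, and these have opposite orientations. If $c$ is admissible, then $cy^\mp$ is a basis of $cO$ oriented like $y^\pm$, and $A[cy^\mp]=A[y^\mp]$. So there are affine homomorphisms $A_{\mp\theta}\to M_r(A_{\pm\theta})$ of some type $(c,X)$ which satisfy (\ref{tri}).

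We can compute $X$. The trace identifies $K_0(A_{\pm\theta})$ with $O$, and the class $a=\sum a_j\xi^j$ has Chern character
$$a\pm(a_1\,e_2\wedge e_3+a_2\,e_3\wedge e_1+a_3\,e_1\wedge e_2).$$
Let $a^{(1)},a^{(2)},a^{(3)}$ be the other conjugates of $a$. Then $\Lambda^2$ corresponds to the subspace of $O\otimes\R=\R^4$ on which the inclusion $O\subset\R$ vanishes, and the three other conjugates are coordinates on it. The identifications for $\theta$ and $-\theta$ differ by a sign. On $K_0$ our map is multiplication by $c$. Hence, in a fixed basis of $\Lambda^2$,
\begin{equation}\label{det}
c\,\Lambda^2X=-\diag(c^{(i)}),\qquad(\det X)^2=\det\Lambda^2X=-{\rm N}(c)/c^4 .
\end{equation}
Thus $\mu=c^2\det X$ equals $\pm3^k$. Both signs occur, since composing with $U_m\mapsto U_{-m}$ replaces $X$ by $-X$. In the basis of $\Lambda^1$ dual to that of $\Lambda^2$ under the wedge product we get $cX=-\diag(\mu/c^{(i)})$. Therefore $c\Lambda X=\Delta(c,\mu/c)$, where $\Delta(a,b)$ acts on $\Lambda^0,\Lambda^1,\Lambda^2,\Lambda^3$ by
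$$a,\qquad-\diag(b^{(i)}),\qquad-\diag(a^{(i)}),\qquad b .$$

The map $\Delta$ is additive on $O\times O$. Since $(1,1)\in{\cal S}$, there are in both directions sums of affine homomorphisms with $\sum c_\nu\Lambda X_\nu=\Delta(1,1)$. The image of the unit has trace $1$, and hence has the class of $1$ in $K_0$. By cancellation we can conjugate by smooth partial isometries to get unital maps $\psi:A_{-\theta}\to A_\theta$ and $\chi:A_\theta\to A_{-\theta}$. As $\Delta(1,1)^2=1$, Proposition 4 now provides the isomorphisms of Theorem 2.

Suppose that $\theta$ and $-\theta$ were in the same orbit. Then there would be a smooth Morita equivalence between their tori, and by Proposition 1 the computation (\ref{det}) would apply to it. Its trace $c$ would satisfy $cO=O$ and ${\rm N}(c)<0$, contrary to the Lemma.

For $n>3$ we use $\theta\oplus0$, and tensor $\varphi$ with the identity of $C(\T^{n-3})$. In the notation of Proposition 2, the lattice $(W\cap\Gamma)/(W^\perp\cap\Gamma)$ together with the subspace $F/W^\perp$ is an invariant of the orbit. For $\pm\theta\oplus0$ this invariant is the pair $(\Gamma,F)$ of $\pm\theta$. So these two matrices are again in different orbits, and Theorem 2 is proved.
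\medskip

{\bf Appendix.}

We prove the Lemma. Put
$$Q(x)=x^4-x^3-14x^2+4x+1=3x-(x^2+3x-1)(1+4x-x^2).$$
Modulo $2$ this is the irreducible polynomial $x^4+x^3+1$. Its values at $-4,-3,-1,0,1,4,5$ are $81,-29,-15,1,-9,-15,171$. So besides $\xi\in(0,1)$ it has roots $\xi^{(1)}\in(-4,-3)$, $\xi^{(2)}\in(-1,0)$ and $\xi^{(3)}\in(4,5)$. Modulo $5$ we have $Q=(x+1)^4$. Hence ${\rm N}(a(\xi))\equiv a(-1)^4\not\equiv-1\pmod 5$ for every integer polynomial $a$.

Next we check (\ref{bad}). With $\Xi=(\xi,\xi^2,\xi^3)$ we have $\theta m=m\times\Xi$. For $(x_0,x)\in\Z\times\Z^3$ put $\ell=x_0+x\cdot\Xi$. If $x\ne0$ and $|\ell|\le1$, the other conjugates of $\ell$ are $O(|x|)$. So $|{\rm N}(\ell)|\ge1$ bounds $|\ell|\,|x|^3$ from below. Thus the lattices $\{(s^3\ell,x/s)\}$, $s\ge1$, are uniformly discrete, and by Minkowski's theorem their sublattices of rank two have area bounded below.

Let $t=\theta m-l$ with $l\in\Z^3$, $m\ne0$ and $|t|\,|m|<1$. Here $t\ne0$, since $1,\xi,\xi^2,\xi^3$ are independent. The integer $l\cdot m=-t\cdot m$ must vanish. This is the Pl\"ucker relation, so $m=x\times x'$ and $l=x_0'x-x_0x'$ for two integer vectors $(x_0,x)$, $(x_0',x')$. Then $t=\ell x'-\ell'x$, and the images of these two vectors span the area $(s^4|t|^2+s^{-4}|m|^2)^{1/2}$. Taking $s^4=|m|/|t|$ bounds $|t|\,|m|$ from below, as required.

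To study ${\cal S}$ we use the elements
$$c_1=1+4\xi-\xi^2,\qquad c_2=\xi^2+3\xi-1,\qquad c_3=3(1-\xi).$$
We have $c_1c_2=3\xi$ and $c_1+c_2=7\xi$, and $\xi$ is a unit. From the first relation and the position of the roots, each $c_i$ is positive and $c_i^{(i)}$ is its only negative conjugate. The second expression for $Q$ shows that $O/c_1O$ and $O/c_2O$ are isomorphic to $(\Z/3)^2$. Since $O/(1-\xi)O=\Z/9$, the subgroup $c_3O$ has elementary divisors $(3,3,3,27)$, and it is reached through $(3,1,1,3)$ and $(3,3,1,9)$. So all three elements are admissible. A positive unit $u$ times an admissible element is admissible. Thus ${\cal S}$ is stable under multiplication by $(u,u^{-1})$, as well as by $(1,-1)$.

We claim that ${\cal S}$ generates $O\times O$ as a group. The ring generated by the multipliers just named projects onto both factors. It contains $(0,2)$ and $(Q(\xi),Q(\xi^{-1}))=(0,Q(\xi^{-1}))$. Now $Q(\xi^{-1})$ is non-zero in the field $O/2O$, because the minimal polynomial of $\xi^{-1}$ there is $x^4+x+1$. So the ring contains $0\times O$, and is all of $O\times O$. The group generated by ${\cal S}$ is therefore an ideal. It contains $(c_1,c_2/\xi)$ and $(c_2,c_1/\xi)$. The ideal of $O$ generated by $c_1$ and $c_2$ contains $3$ and $7$, and the claim follows.

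Identify $(O\times O)\otimes\R$ with $\R^8$ by the embeddings. Let ${\bf e}$ be the coordinate vector belonging to the inclusion of the first factor in $\R$. By Dirichlet's unit theorem there is a unit $u>1$ with $u^{-1}<|u^{(i)}|<u$ for $i=1,2,3$. Then
\begin{equation}\label{lim}
u^{-k}\cdot(u^ka,u^{-k}b)\to a\,{\bf e}\qquad(a,b\in O),
\end{equation}
where the factor in front is a real scalar. So ${\bf e}$ lies in the closed convex cone generated by ${\cal S}$.

In fact it is an interior point. Otherwise there is a non-zero linear functional $\sum_i\lambda_ia^{(i)}+\lambda'(b)$ which is nonnegative on ${\cal S}$. Using both signs in the second entry, we get $\sum_i\lambda_ic^{(i)}\ge0$ for all admissible $c$. Suppose that $\lambda_i\ne0$. Multiply $c$ by high even powers of a unit whose $i^{\rm th}$ conjugate is strictly the largest in modulus. This gives $\lambda_ic^{(i)}\ge0$. But $c^{(i)}$ takes both signs for $c=c_1,c_2,c_3$. So all the $\lambda_i$ vanish. Using both signs again, $\lambda'$ vanishes on ${\cal S}$, which spans $\R^8$. This is a contradiction.

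We can therefore choose $s_1,\dots,s_J\in{\cal S}$ which generate the group $O\times O$ and whose cone has ${\bf e}$ in its interior. The finitely many lattice points in $\sum_j[0,1]s_j$ are integer combinations of the $s_j$ with coefficients at least $-K$, for some positive integer $K$. Taking integer parts, we see that every lattice point $\sum t_js_j$ with all $t_j\ge K+1$ lies in ${\cal S}$. By (\ref{lim}) this applies to $(u^k,u^{-k})$ for large $k$. Multiplying by $(u^{-k},u^k)$ gives $(1,1)\in{\cal S}$.

\end{document}
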